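\documentclass{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\EX}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\BO}{\mathrm{BO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\err}{err}

\begin{document}

\title[Molecular dynamics without a spectral gap]{How accurate is molecular dynamics in bulk matter\\ without a spectral gap?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive ground state Born--Oppenheimer molecular dynamics from the Schr\"odinger equation, with errors per nucleus that do not depend on the number of particles. No spectral gap, condition on crossings or ergodicity is assumed. The gap is replaced by a thermodynamic quantity $\eta$, an electronic entropy per nuclear coordinate, which is determined by the clamped-nuclei problem. The estimates cover interacting electrons and mobile ions with long-range Coulomb forces and a local pseudopotential. For the Holstein model with an arbitrary hopping matrix we prove that $\eta$ is at most proportional to the temperature, which makes the derivation unconditional there.
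\end{abstract}

\maketitle
\tableofcontents

\section{Motivation for error estimates in bulk matter}

Ab initio molecular dynamics moves the nuclei by Newton's equations on the lowest electronic energy surface. Much of its use is in condensed matter. There the number of atoms is large, and in metals and many disordered solids no gap separates this surface from the others. The theorems that justify the method do not reach this situation: they either fix the number of particles or rely on the electronic surfaces being nearly decoupled.

Bayer, Hoel, Plech\'a\v c, Szepessy and Tempone \cite{BHPST} asked for an estimate of the modeling error that can be evaluated when the full Schr\"odinger equation is too large to solve. They compared eigenfunction observables with classical time averages, assuming a spectral gap, smooth phase functions, bounded hitting times and ergodicity. This paper gives estimates that use none of these assumptions and hold uniformly in the size of the system.

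\smallskip
{\it The measure of the error} has to be chosen first. In a large gapless system one expects some electrons to be excited at all times, so closeness of wave functions in norm is not the right goal. We measure errors in energy, position and momentum per nuclear coordinate. The initial nuclear data are drawn from the classical Gibbs distribution at a temperature $T$, as in a simulation, and the electrons start in their ground state. Velocities are then of size $\sqrt T$, and a useful bound on a trajectory must be small compared with $\sqrt T$.

\smallskip
{\it The small parameters} come next. One is $\kappa=M^{-1/2}/T$, where $M$ is the nucleus--electron mass ratio. It compares a vibrational quantum with the thermal energy. The other, $\eta$, is essentially the logarithm of the number of electronic states within thermal reach of the ground state, divided by the number of nuclear coordinates. That $\eta$ is small at low temperature is a form of the third law of thermodynamics for the electrons. We prove that the nuclei obey Newton's equations with the Born--Oppenheimer force, with a relative error that vanishes as $\kappa,\eta\to0$. For a metal this is the familiar range between the Debye and the Fermi temperature. The analysis rests on
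\begin{itemize}
\item[-] the second law of thermodynamics, in place of an adiabatic expansion, to bound the electronic excitation energy for all times,
\item[-] the variational principle, to convert a small excitation energy into a small error in the force,
\item[-] coherent state observations, to define a nuclear path and to separate its drift from its fluctuations,
\item[-] the thermal stability of the nuclei, to bound the density of electronic states in the Holstein model.
\end{itemize}

\section{The quantum model and its molecular dynamics}\label{sec:models}

Let $d$ be the number of nuclear coordinates and $\eps=M^{-1/2}$. For $h\in\R^d$ we write $|h|_p$ for the $\ell^p$ norm, $|h|=|h|_2$, and
\[
 \|h\|:=\frac1d\sum_{j=1}^d|h_j| .
\]
Unless stated otherwise, derivatives and convolutions act on the nuclear positions $X\in\R^d$.

The electronic states form a separable Hilbert space $\mathfrak H$ of square integrable functions of the electron configuration $x$, with trace $\tr$. The electron operator is a form sum
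\[
 \V(X)=H_0+V(x,X),
\]
where $H_0\ge0$ is self-adjoint and independent of $X$, and $V$ acts on $\mathfrak H$ by multiplication. Any interaction between the electrons may be included in $H_0$. The eigenvalues of $\V(X)$, with multiplicity, are $\lambda_0(X)\le\lambda_1(X)\le\dots$, and $\Psi_\BO(X)$ is any measurable choice of normalized ground state. On the time scale of the nuclei, the {\it Schr\"odinger equation} in $L^2(\R^d;\mathfrak H)$ is
\begin{equation}\label{schr}
 i\eps\,\partial_t\Psi=H\Psi,\qquad H=\tfrac12|\hat P|^2+\V(X),\qquad \hat P=-i\eps\nabla .
\end{equation}
The corresponding {\it molecular dynamics} is
\begin{equation}\label{md}
 \dot X=P,\qquad \dot P=-\nabla\lambda_0(X).
\end{equation}
With $z=(X,P)$, $dz=(2\pi\eps)^{-d}dX\,dP$ and $\beta=1/T$, its Gibbs distribution is
\[
 \mu(z)\,dz=e^{\beta(F_0-|P|^2/2-\lambda_0(X))}dz ,
\]
where the free energy $F_0$ normalizes $\mu$.

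We assume that $V$ is $C^3$ in $X$ and that $V\ge d$, which only fixes the zero of energy. We also assume that there is a constant $K$ such that
\begin{itemize}
\item[(A1)] $|(h\cdot\nabla)^kV|\le K|h|_\infty^kV$ for $k=1,2,3$ and all $h\in\R^d$;
\item[(A2)] $\sum_j m_j\le KV$, where $m_j(x,X):=\sup_{|s|\le1}|\partial_j^2V(x,X+se_j)|$;
\item[(A3)] $\int\tr e^{-s\V(X)}dX<\infty$ for all $s>0$, and $\E_\mu\lambda_0\le Kd$.
\end{itemize}
The letters $C,c$ denote positive constants that depend only on $K$, unless other dependence is stated. {\it They never depend on $d$, $M$, $T$ or $H_0$.} Section~\ref{sec:examples} verifies (A1)--(A3) for $T\le1$, with $K$ independent of the size, in the following two models.

\smallskip
{\it Coulomb matter.} There are $N$ ions at $X^1,\dots,X^N\in\R^3$, with integer charges $1\le Z_k\le Z$, and $\sum_kZ_k$ electrons with spin, obeying the Pauli principle. Put $v_\ell(y)=\operatorname{erf}(|y|/\ell)/|y|$ and fix $0<\ell_n<\ell_e$. Up to an additive constant,
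\begin{equation}\label{coulomb}
\begin{split}
 \V(X)={}&\sum_i\Big(-\tfrac12\Delta_{x_i}+w(x_i)\Big)+\sum_{i<i'}\frac1{|x_i-x_{i'}|}
 -\sum_{i,k}Z_kv_{\ell_e}(x_i-X^k)\\
 &+\sum_{k<l}Z_kZ_lv_{\ell_n}(X^k-X^l)+\sum_kw(X^k).
\end{split}
\end{equation}
The wall potential $w$ is the distance to a cube, convolved with a fixed mollifier. The volume of the cube is an arbitrary fixed multiple of $N$.

\smallskip
{\it The Holstein model} \cite{Hol}. Spinless electrons move on $d$ sites, each carrying one nuclear coordinate, and $\mathfrak H$ is the fermionic Fock space. Up to an additive constant,
\begin{equation}\label{holstein}
 \V(X)=\sum_{j,k}\mathsf t_{jk}c_j^*c_k+\alpha\sum_jX_jc_j^*c_j+\tfrac12|X|^2,\qquad\alpha>0 .
\end{equation}
Here $\mathsf t$ is an {\it arbitrary} Hermitian matrix, which includes the chemical potential. Metals, alloys and flat bands in every dimension are special cases.

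\smallskip
The two parameters of our estimates are
\begin{equation}\label{eta}
 \kappa:=\frac\eps T,\qquad \eta:=\frac1d\log\E_\mu\,\zeta^2,\qquad\text{where}\quad
 \zeta(X):=\sum_{i\ge0}e^{-(\lambda_i(X)-\lambda_0(X))/2T}.
\end{equation}
Thus $\eta\ge0$ involves only the classical ensemble and the electrons with clamped nuclei. The number $\log\zeta(X)$ is at most the entropy of those electrons at temperature $2T$. Throughout we assume
\[
 \eps\le T\le1,\qquad \eta\le1 .
\]

The time-dependent Born--Oppenheimer approximation is well understood for a fixed number of particles and an isolated surface \cite{Hag80,ST,MS}, and for particular types of crossing \cite{Hag94,LT}. Ambrosio, Figalli, Friesecke, Giannoulis and Paul \cite{AFFGP} obtain the classical limit on rough surfaces, starting from the equation in which the electrons have already been eliminated. When the slow motion is prescribed, there are adiabatic theorems without a gap for a fixed system \cite{AE}, and size-uniform ones with a gap \cite{BDF}.

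The closest results are the sequels to \cite{BHPST}. The estimate in \cite{BHKPSS} is uniform in the number of particles and allows a small gap. It assumes a convergence rate for classical time averages, and it contains the probability that the system as a whole is electronically excited, which cannot be expected to be small in a bulk metal. The work \cite{KPSS} treats canonical observables for matrix potentials with distinct eigenvalues. We know of no earlier derivation of \eqref{md} from \eqref{schr} that is both uniform in the size and valid without a gap.

Several ideas in the proofs come from elsewhere. The entropy inequalities for coherent states are those of Berezin \cite{Ber} and Lieb \cite{Lieb}. Our use of the free energy is close to the passivity of Gibbs states \cite{PW} and to the entropy method of \cite{GPV}. That almost touching implies almost equal slopes is the principle of Br\o ndsted and Rockafellar \cite{BR}. Size-uniform comparison of a quantum state with a classical path is due to Golse and Paul \cite{GP}, for smooth scalar potentials. Paths defined by repeated observation are studied in \cite{BFF}, for a particle in a given potential.

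The results are stated in Section~\ref{sec:results}, and they have limits that should be clear from the start. For interacting electrons we do not prove that $\eta$ is small, so there the estimates are a posteriori. Point nuclei and nuclear exchange are not covered. At fixed $T$ the bounds do not vanish as $M\to\infty$, and Section~\ref{sec:sharp} shows that under (A1)--(A3) they cannot. In a metal the remaining force error is about $T$, which resolves the thermal forces of size $\sqrt T$ but not their anharmonic corrections.

\section{Wave packets and observed paths}\label{sec:packets}

\subsection{Initial data}
The coherent states
\[
 \phi_z(Y)=(\pi\eps)^{-d/4}e^{-|Y-X|^2/2\eps+iP\cdot Y/\eps},\qquad z=(X,P),
\]
satisfy $\int|\phi_z\rangle\langle\phi_z|\,dz=1$. We draw $z_*=(X_*,P_*)$ from $\mu$ and let $\Psi_t$ solve \eqref{schr} with
\begin{equation}\label{data}
 \Psi_0=\phi_{z_*}\otimes\Psi_\BO(X_*).
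\end{equation}

\subsection{Observation of the nuclei}
For a normalized $\Psi$, put $\Psi^z=\int\overline{\phi_z(Y)}\,\Psi(Y)\,dY\in\mathfrak H$. An {\it observation} is the standard joint measurement of nuclear positions and momenta. Its outcome $z=(X,P)$ has the Husimi distribution $\langle\Psi^z,\Psi^z\rangle dz$, and it leaves the state $\phi_z\otimes\psi$, where $\psi$ is $\Psi^z$ normalized. It does not act on the electrons. If the nuclei are in the state $\phi_{z'}$, then $z-z'$ is a centered Gaussian with covariance $\eps I$. With an outcome we associate the excitation energy and the force
\[
 \EX:=\langle\psi,\V(X)\psi\rangle-\lambda_0(X)\ge0,\qquad f:=-\langle\psi,\nabla V(\cdot,X)\psi\rangle .
\]
An {\it experiment} starts from \eqref{data}, makes observations at prescribed times, and follows \eqref{schr} in between. The symbol $\E$ averages over $z_*$ and all outcomes.

\subsection{Equations for the observed averages}
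For $1\le A\le\eps^{-1/2}$ and $y\in\R^d$ define
\[
 \vartheta_A(y)=\sum_j\min(Ay_j^2,|y_j|),\qquad
 \varphi_A(y)=\sum_j\frac2\pi\int_\eps^A\frac{1-\cos ay_j}{a^2}\,da .
\]
We have $1-\cos u\le u^2/2$, $1-\cos u\ge u^2/3$ for $|u|\le1$, and $0\le\int_0^u s^{-1}\sin s\,ds\le2$ for $u\ge0$. It follows that
\begin{equation}\label{phi}
 c\,\vartheta_A(y)-\eps|y|^2\le\varphi_A(y)\le\vartheta_A(y),\qquad
 |y|_1\le\vartheta_A(y)+\frac dA,\qquad
 |\partial_j\varphi_A(y)|\le2\min(1,A|y_j|).
\end{equation}

\begin{lemma}\label{lem:husimi}
Consider a normalized solution of \eqref{schr} with finite energy $\langle H\rangle$, and let $\E_t$ average over one observation made at time $t$. Assume $\E_0|X|<\infty$. Let $y_t$ be a $C^1$ curve in $\R^d$ and let $u$ be Lipschitz. Then, for almost every $t$,
\begin{align}
 \frac d{dt}\E_t\,u(X-y_t)&=\E_t\,\nabla u(X-y_t)\cdot(P-\dot y_t),\label{H1}\\
 \Big|\frac d{dt}\E_tP-\E_tf\Big|_1&\le C\eps\langle H\rangle,\label{H2}\\
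 \Big|\frac d{dt}\E_t\,\varphi_A(P-y_t)-\E_t\,\nabla\varphi_A(P-y_t)\cdot(f-\dot y_t)\Big|&\le C\sqrt\eps\,\langle H\rangle,\label{H3}
\end{align}
and the differentiated functions are absolutely continuous.
\end{lemma}

The proof is a calculation, which we postpone to Section~\ref{sec:husimi}.

\section{Molecular dynamics approximation of the Schr\"odinger evolution}\label{sec:results}

\subsection{The approximation error}
The first result replaces the adiabatic theorem.

\begin{theorem}\label{thm:energy}
The solution of \eqref{schr}, \eqref{data} satisfies, for all $t\ge0$,
\[
 \frac1d\,\E\,\langle\Psi_t,(\V-\lambda_0)\Psi_t\rangle\le T\eta+C\eps .
\]
\end{theorem}

The second says that the observed path solves \eqref{md} approximately. The function $\lambda_0$ is locally Lipschitz, but its gradient may jump at crossings. As in Filippov's notion of an approximate solution \cite{Fil}, the force is therefore averaged over nearby configurations.

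\begin{theorem}\label{thm:newton}
Let $t_0\ge0$ be arbitrary and $n=\lceil\kappa^{-1/2}\rceil$. Observe the nuclei at the times $t_0+k/n$, $k=0,\dots,n$, with outcomes $(X_k,P_k)$. Put $R=\sqrt T\,(\sqrt\eta+\kappa^{1/7})$. There are absolutely continuous probability measures $\nu_k$ on $\R^d$, determined by $z_*$ and the outcomes up to step $k$, such that $\E\int\|Y-X_k\|\,d\nu_k(Y)\le CR$ for $k<n$ and
\begin{align}
 \E\max_{m\le n}\Big\|X_m-X_0-\frac1n\sum_{k<m}P_k\Big\|&\le CR,\label{newtonX}\\
 \E\max_{m\le n}\Big\|P_m-P_0+\frac1n\sum_{k<m}\int\nabla\lambda_0\,d\nu_k\Big\|&\le CR.\label{newtonP}
\end{align}
\end{theorem}

This is a backward error estimate, so it needs no stability of the classical flow. With a stable force field we can compare the undisturbed wave packet with a single trajectory. Let $U\in C^2(\R^d)$ be the potential used in a simulation, and suppose
\begin{equation}\label{U}
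 U\ge0,\qquad \E_\mu U\le Ld,\qquad \sup_X\max_j\sum_k|\partial_j\partial_kU(X)|\le L .
\end{equation}
We measure its error near thermal configurations by
\[
 \err_\rho(U):=\frac T{\rho d}\log\E_\mu e^{\beta\omega_\rho},\qquad
 \omega_\rho(X):=\max_{|h|_\infty\le\rho}\big[(\lambda_0-U)(X)-(\lambda_0-U)(X+h)\big].
\]
This number is at most $\operatorname{ess\,sup}\|\nabla\lambda_0-\nabla U\|$, and it vanishes when $U=\lambda_0$.

\begin{theorem}\label{thm:path}
Let $U$ satisfy \eqref{U}, and let $(\bar X_t,\bar P_t)$ solve Newton's equations with potential $U$ and initial value $z_*$. Let $(X_t,P_t)$ be the outcome of a single observation of $\Psi_t$. If $\sqrt{T\eta+\eps}\le\rho\le2$, then for all $t\ge0$
\[
 \E\big(\|X_t-\bar X_t\|+\|P_t-\bar P_t\|\big)\le Ce^{Ct}\big(\rho+\err_\rho(U)\big),
\]
where $C$ depends only on $K$ and $L$.
\end{theorem}

For the smallest $\rho$, the error relative to $\sqrt T$ has three parts: $\sqrt\eta$ from the electrons, $\sqrt\kappa$ from the width of the wave packet, and the error of the force field. None of them involves a solution of \eqref{schr}.

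For the Holstein model we can bound $\eta$ and also remove the averaging of the force.

\begin{theorem}\label{thm:holstein}
For the model \eqref{holstein}, with any $d$ and any Hermitian $\mathsf t$,
\begin{equation}\label{sommerfeld}
 \eta\le\frac{2\pi^2T}{3\alpha^2}.
\end{equation}
If $M^{-1/2}\le T\le\min(1,\alpha^2/7)$, the observed path of Theorem~\ref{thm:newton} satisfies
\[
 \E\max_{m\le n}\Big(\Big\|X_m-X_0-\frac1n\sum_{k<m}P_k\Big\|
 +\Big\|P_m-P_0+\frac1n\sum_{k<m}\nabla\lambda_0(X_k)\Big\|\Big)
 \le C\Big(T\log\frac eT+M^{-1/14}\Big),
\]
where $C$ depends only on $\alpha$.
\end{theorem}

We have not tried to optimize the exponents $1/7$ and $1/14$. The first three theorems are proved in Section~\ref{sec:analysis} and the fourth in Section~\ref{sec:holstein}.

\subsection{Why do time averages reproduce eigenfunction observables?}
The comparison made in \cite{BHPST} also has a size-uniform version. Concentration takes the place of ergodicity, as in Khinchin's argument \cite{Khi} and its quantum analogue \cite{BKL}.

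Let $F_M=-T\log\Tr e^{-\beta H}$. Draw $\Phi$ from any orthonormal eigenbasis of $H$, with the Gibbs weights. Let $\bar X_t$ be any measurable stationary process whose law at each time is the position marginal of $\mu$. The flow of \eqref{md} started from $\mu$ is such a process whenever it is defined and preserves $\mu$.

\begin{theorem}\label{thm:eigen}
We have $-\eta/2\le(F_M-F_0)/(Td)\le C\kappa^2$. For every bounded real function $g(X)$, with $\bar g=\E_\mu g$, and every $s>0$,
\[
 \E\Big|\langle\Phi,g\Phi\rangle-\lim_{\tau\to\infty}\frac1\tau\int_0^\tau g(\bar X_t)\,dt\Big|
 \le\frac1{sd}\log\E_\mu e^{2sd|g-\bar g|}+\frac{\eta+C\kappa^2}{s}.
\]
\end{theorem}

Suppose, for example, that $g$ has sub-Gaussian classical fluctuations, $\E_\mu e^{sd(g-\bar g)}\le e^{\chi s^2d/2}$ for $s\in\R$. Optimizing $s$ gives the bound $C\sqrt\chi\,(\sqrt\eta+\kappa+d^{-1/2})$. The power of $M$ is lower than the conditional $M^{-1+\delta}$ of \cite{BHPST}, but the only input besides $\eta$ is the classical distribution of $g$.

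\section{Analysis of the approximation}\label{sec:analysis}

The mechanism is easiest to see if the nuclei are imagined to be classical. Their initial distribution minimizes the free energy. They can therefore give an energy $\EX$ to the electrons only by losing an entropy of at least $\EX/T$, which the electrons must take up. Electrons with few low-lying states cannot do so, and this forces $\EX\lesssim T\eta d$.

Now fix the electronic wave function $\psi$. The smooth surface $Y\mapsto\langle\psi,\V(Y)\psi\rangle$ lies above $\lambda_0$ and almost touches it at the present position. Its slope, which determines the true force, must then be close to a slope of $\lambda_0$. The quantum nature of the nuclei adds an energy of order $\eps d$ to this argument.

We first record some consequences of (A1). It gives $V(x,X+h)\le e^{K|h|_\infty}V(x,X)$, and the same inequality for $\lambda_0$, since $H_0\ge0$. Hence $\lambda_0$ is locally Lipschitz, with $|\nabla\lambda_0|_1\le K\lambda_0$ almost everywhere. Polarization and averaging over $h\in\{\pm1\}^d$ give $|\Delta V|+|\nabla\Delta V|_1\le CV$. If $G_s$ is the centered Gaussian density with covariance $sI$, the heat equation then yields
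\begin{equation}\label{heat}
 |V*G_s-V|+|\nabla V*G_s-\nabla V|_1\le CsV,\qquad 0<s\le1 .
\end{equation}
We write $D(q|\mu)$ for the relative entropy and use the entropy inequality
\begin{equation}\label{entineq}
 \E_q\,u\le D(q|\mu)+\log\E_\mu e^u .
\end{equation}

\subsection{The excitation energy}

\begin{lemma}\label{lem:second}
Consider an experiment with at most $n$ observations, where $n\eps\le3$. Let $q$ be the law of the last outcome $(X,P)$, and let $\psi,\EX$ belong to that outcome. Then
\begin{equation}\label{second}
 T\,D(q|\mu)+\E\,\EX\le(T\eta+Cn\eps)\,d .
\end{equation}
Moreover $\E\big[\frac12|P|^2+\langle\psi,\V(X)\psi\rangle\big]\le Cd$, and $\E\langle H\rangle\le Cd$ throughout the experiment.
\end{lemma}

\begin{proof}
A {\it hybrid state} is a function $\varsigma(z)$ with values in the nonnegative operators on $\mathfrak H$ and with $\int\tr\varsigma\,dz=1$. Its energy and entropy are
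\[
 W(\varsigma)=\int\tr\big[\varsigma(z)\big(\tfrac12|P|^2+\V(X)\big)\big]dz,\qquad
 S(\varsigma)=-\int\tr\varsigma\log\varsigma\,dz .
\]
Hybrid states and density matrices $\Gamma$ are connected by the maps
\[
 \mathcal P\varsigma=\int|\phi_z\rangle\langle\phi_z|\otimes\varsigma(z)\,dz,\qquad
 (\mathcal O\Gamma)(z)=\langle\phi_z|\Gamma|\phi_z\rangle .
\]
Average the experiment over $z_*$ and all outcomes but the last. It then consists of at most $n$ repetitions of $\mathcal P$, a unitary evolution, and $\mathcal O$, applied to $\varsigma_*(z)=\mu(z)|\Psi_\BO(X)\rangle\langle\Psi_\BO(X)|$. Call the result $\varsigma$. We have $W(\varsigma_*)\le(K+1)d$ and $W(\varsigma_*)-TS(\varsigma_*)=F_0$.

The evolution preserves energy and entropy. Each of $\mathcal P$ and $\mathcal O$ adds $\eps d/4$ to the kinetic energy and replaces $V$ by $V*G_{\eps/2}$. By \eqref{heat} and $V\ge d$, each multiplies the energy by at most $1+C\eps$. This proves the energy bounds, and $W(\varsigma)\le W(\varsigma_*)+Cn\eps d$.

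Neither map decreases the entropy. Indeed, let $(\Theta_m)$ and $(\psi_i(z))$ be eigenbases of the density matrix and of the hybrid state that stand on the two sides of the map. The kernel $|\langle\Theta_m,\phi_z\otimes\psi_i(z)\rangle|^2$ has total mass one in $m$ and total mass one in $(z,i)$. It carries the eigenvalues of the input to those of the output, so Jensen's inequality applies. All the entropies are finite, by (A3) and the energy bound. Therefore
\[
 W(\varsigma)-TS(\varsigma)\le F_0+Cn\eps d .
\]
Write $\varsigma(z)=q(z)\sigma(z)$ with $\tr\sigma=1$, and let $S(\sigma)=-\tr\sigma\log\sigma$. The last inequality reads
\[
 T\,D(q|\mu)+\E\,\EX-T\,\E_qS(\sigma)\le Cn\eps d .
\]
The Gibbs variational principle at temperature $2T$ gives $TS(\sigma)\le\frac12\tr\sigma(\V-\lambda_0)+T\log\zeta$. By \eqref{entineq}, $\E_q\log\zeta\le\frac12D(q|\mu)+\frac12\eta d$. Inserting both and multiplying by two proves \eqref{second}.
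\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
For a single observation at time $t$,
\[
 \E\,\EX=\E\,\langle\Psi_t,(H_0+V*G_{\eps/2}-\lambda_0*G_{\eps/2})\Psi_t\rangle .
\]
By \eqref{heat}, $V*G_{\eps/2}\ge V-C\eps V$. Using $\Psi_\BO(X)$ as a trial function at all other positions gives $\lambda_0*G_{\eps/2}\le(1+C\eps)\lambda_0$. Hence $\E\langle\Psi_t,(\V-\lambda_0)\Psi_t\rangle\le\E\,\EX+C\eps d$, and Lemma~\ref{lem:second} applies with $n=1$.
\end{proof}

\subsection{From the energy to the force}
Let $0<\rho\le3$ and $|h|_\infty\le\rho$. The variational principle, Taylor's formula and (A1) give
\[
 \lambda_0(X+h)\le\langle\psi,\V(X+h)\psi\rangle\le\lambda_0(X)+\EX-h\cdot f+C\rho^2\langle\psi,V(\cdot,X)\psi\rangle .
\]
We write this as
\begin{equation}\label{touch}
 h\cdot f\le\lambda_0(X)-\lambda_0(X+h)+r_\rho,\qquad r_\rho:=\EX+C\rho^2\langle\psi,V(\cdot,X)\psi\rangle>0 .
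\end{equation}
It holds for all such $h$ at once, so $h$ may depend on the whole history of the experiment. In the setting of Lemma~\ref{lem:second} put $\delta=\sqrt{T\eta+n\eps}\le2$. Then
\begin{equation}\label{rmean}
 T\,D(q|\mu)\le C\delta^2d,\qquad \E\,r_\rho\le C\rho^2d\quad\text{for }\delta\le\rho\le3 .
\end{equation}

\begin{lemma}\label{lem:force}
In the setting of Lemma~\ref{lem:second} the following hold.
\begin{itemize}
\item[(a)] There is a random, absolutely continuous probability measure $\nu$ on the box $|Y-X|_\infty<2\delta$ such that $\E\|f+\int\nabla\lambda_0\,d\nu\|\le C\delta$.
\item[(b)] Let $\theta$ be any function of $z_*$ and the outcomes, with $|\theta|_\infty\le1$ and $\E\|\theta\|\le p\le1$. Then $|\E\,\theta\cdot f|\le C(\delta+\sqrt T\,p^{3/7})\,d$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\mathcal C$ be the closed convex hull of the mean values of $\nabla\lambda_0$ over cubes with rational vertices inside the box. It is compact. For $|h|_\infty\le\delta$, the mean of $\lambda_0(Y+h)-\lambda_0(Y)$ over a small cube around $X$ belongs to $h\cdot\mathcal C$. Shrinking the cube, so does $\lambda_0(X+h)-\lambda_0(X)$. By the minimax theorem and \eqref{touch},
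\[
 \delta\min_{b\in\mathcal C}|f+b|_1=\max_{|h|_\infty\le\delta}\,\min_{b\in\mathcal C}h\cdot(f+b)\le r_\delta .
\]
Hence some finite rational mixture $\nu$ of uniform measures on such cubes satisfies $\delta|f+\int\nabla\lambda_0\,d\nu|_1\le2r_\delta$. There are countably many such mixtures, so the choice can be made measurable. Now use \eqref{rmean}.

(b) With additional independent randomness, choose $\tilde\theta\in\{0,\pm1\}^d$ so that $\tilde\theta_j=\operatorname{sgn}\theta_j$ with conditional probability $|\theta_j|$, and $\tilde\theta_j=0$ otherwise. Then $\E\,\tilde\theta\cdot f=\E\,\theta\cdot f$. By subadditivity and concavity, the Shannon entropy of $\tilde\theta$ is at most $dp\log(2e/p)\le Cp^{6/7}d$. So the joint law of $(z,\tilde\theta)$ has relative entropy at most $D(q|\mu)+Cp^{6/7}d$ with respect to the product of $\mu$ and the law of $\tilde\theta$.

For each fixed $h$, translation invariance of Lebesgue measure gives $\E_\mu e^{\beta(\lambda_0(X)-\lambda_0(X+h))}=1$. The entropy inequality therefore yields
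\[
 \E\big[\lambda_0(X)-\lambda_0(X+\rho\tilde\theta)\big]\le C(\delta^2+Tp^{6/7})\,d .
\]
Take $\rho=\delta+\sqrt T\,p^{3/7}$ and $h=\rho\tilde\theta$ in \eqref{touch}, average, and divide by $\rho$. The same argument applies to $-\theta$.
\end{proof}

\subsection{Newton's equations along the observed path}

\begin{proof}[Proof of Theorem~\ref{thm:newton}]
Let $\mathcal F_k$ be generated by $z_*$ and the outcomes up to step $k$. For $0\le s\le1/n$, let $(X_k^s,P_k^s)$ and $f_k^s$ be the outcome and the force in the experiment where the observation after step $k$ is made a time $s$ later. For $s=1/n$ this outcome is $(X_{k+1},P_{k+1})$.

All these experiments have at most $n+1$ observations, and $(n+1)\eps\le3T\sqrt\kappa$. Lemmas~\ref{lem:second} and~\ref{lem:force} thus apply with one value $\delta$, which satisfies $\sqrt\eps\le\delta\le2\min(R,\sqrt T)$. Apply \eqref{H3} conditionally on $\mathcal F_k$, with $y=P_k$, and use \eqref{phi}. This gives
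\begin{equation}\label{incr}
 \E\,\vartheta_A(P_k^s-P_k)\le C(A\eps+s\sqrt\eps)\,d+C\int_0^s\big|\E\,\nabla\varphi_A(P_k^\tau-P_k)\cdot f_k^\tau\big|\,d\tau .
\end{equation}

{\it Step 1: the size of the increments.} Take $A=\eps^{-1/2}$ and use Lemma~\ref{lem:force}(b) with $p=1$. Since $s\sqrt T\le\sqrt{\kappa T}=\sqrt\eps$, we get the first of the bounds
\begin{equation}\label{small}
 \E\|P_k^s-P_k\|\le C\sqrt\eps,\qquad \E\|X_k^s-X_k\|\le C\sqrt\eps .
\end{equation}
For the second, \eqref{entineq} with $u=\beta|P|^2/4$ and \eqref{rmean} give $\E\|P_k^s\|\le C\sqrt T$. Then apply \eqref{H1} with $u=\|\cdot\|$.

{\it Step 2: their tails.} From now on let $A=T^{-1/2}\kappa^{-1/6}$, which lies in $[1,\eps^{-1/2}]$. Note that $1/A\le R$ and $nA\eps\le2\sqrt T\kappa^{1/3}\le2R$. By \eqref{phi} and \eqref{small}, $\theta=\frac12\nabla\varphi_A(P_k^\tau-P_k)$ satisfies $|\theta|_\infty\le1$ and $\E\|\theta\|\le CA\sqrt\eps=C\kappa^{1/3}$. By Lemma~\ref{lem:force}(b), the integrand in \eqref{incr} is at most $CRd$. Hence
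\begin{equation}\label{tails}
 \E\,\vartheta_A(\xi_k)\le CRd/n
\end{equation}
for $\xi_k=P_{k+1}-P_k$. The same bound holds for $\xi_k=X_{k+1}-X_k-P_k/n$. To see this, use \eqref{H1} with $u=\vartheta_A$ and $y_s=X_k+sP_k$, together with $|\nabla\vartheta_A|_\infty\le2$ and \eqref{small}.

{\it Step 3: the fluctuations.} For either choice of $\xi_k$, split each coordinate $\xi_{k,j}$ according to whether $|\xi_{k,j}|\le1/A$. Apply Doob's $L^2$ inequality to the martingale formed by the small parts, and the triangle inequality to the rest. With $\Sigma_j=\sum_k\E\min(A\xi_{k,j}^2,|\xi_{k,j}|)$ we obtain
\[
 \E\max_{m\le n}\Big|\sum_{k<m}\big(\xi_{k,j}-\E[\xi_{k,j}|\mathcal F_k]\big)\Big|
 \le2\sqrt{\Sigma_j/A}+2\Sigma_j\le\frac1A+3\Sigma_j .
\]
By \eqref{tails}, the average of the right side over $j$ is at most $CR$.

{\it Step 4: the drift.} By \eqref{H1} and \eqref{small},
\[
 \E\big\|\E[X_{k+1}-X_k-P_k/n\,|\,\mathcal F_k]\big\|\le C\sqrt\eps/n ,
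\]
and with Step 3 this proves \eqref{newtonX}. By \eqref{H2},
\begin{equation}\label{drift}
 \E\Big\|\E[P_{k+1}-P_k|\mathcal F_k]-\int_0^{1/n}\E[f_k^s|\mathcal F_k]\,ds\Big\|\le\frac{C\eps}n .
\end{equation}
Let $\nu_k^s$ be the measure that Lemma~\ref{lem:force}(a) associates with $f_k^s$, and set $\nu_k=n\int_0^{1/n}\E[\nu_k^s|\mathcal F_k]\,ds$. That lemma, \eqref{drift} and Step 3 give \eqref{newtonP}. Finally $\E\int\|Y-X_k\|\,d\nu_k\le2\delta+C\sqrt\eps\le CR$, by \eqref{small}.
\end{proof}

\subsection{Stability for a given force field}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Put $a(t)=\E\|X_t-\bar X_t\|$ and $b(t)=\E\|P_t-\bar P_t\|$. We apply Lemma~\ref{lem:husimi} for fixed $z_*$ and then average. From \eqref{H1},
\[
 a(t)\le C\sqrt\eps+\int_0^tb(s)\,ds .
\]
Conservation of the classical energy and \eqref{U} give $\E|\bar P_t|^2\le Cd$. Take $A=\eps^{-1/2}$ and $\theta_s=\frac12\nabla\varphi_A(P_s-\bar P_s)$, so that $|\theta_s|_\infty\le1$. Let $f_s$ be the force for an observation at time $s$. From \eqref{H3} and \eqref{phi},
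\[
 b(t)\le C(1+t)\sqrt\eps+\frac Cd\int_0^t\E\,\theta_s\cdot\big(f_s+\nabla U(\bar X_s)\big)\,ds .
\]
Use \eqref{touch} with $h=\rho\theta_s$, then the definition of $\omega_\rho$, and then Taylor's formula for $U$:
\[
 \rho\,\theta_s\cdot f_s\le U(X_s)-U(X_s+h)+\omega_\rho(X_s)+r_\rho
 \le-\rho\,\theta_s\cdot\nabla U(X_s)+L\rho^2d+\omega_\rho(X_s)+r_\rho .
\]
By \eqref{entineq} and \eqref{rmean} with $n=1$, we have $\E[\omega_\rho(X_s)+r_\rho]\le\rho d\,\err_\rho(U)+C\rho^2d$. Also $\|\nabla U(X_s)-\nabla U(\bar X_s)\|\le L\|X_s-\bar X_s\|$. Since $\sqrt\eps\le\rho$, it follows that
\[
 b(t)\le C(1+t)\big(\rho+\err_\rho(U)\big)+C\int_0^ta(s)\,ds .
\]
Gronwall's lemma completes the proof.
\end{proof}

\subsection{The stationary states}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
Let $c_\eps=(2\pi\beta\eps^2)^{d/2}$, so that $e^{-\beta F_0}=c_\eps^{-1}\int e^{-\beta\lambda_0}dX$. Note that $\tr e^{-\beta\V}\le e^{-\beta\lambda_0}\zeta$. For bounded $u(X)$, the Golden--Thompson and Cauchy--Schwarz inequalities give
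\begin{equation}\label{GT}
 \Tr e^{-\beta H+u}\le c_\eps^{-1}\int e^u\tr e^{-\beta\V}dX\le e^{-\beta F_0+\eta d/2}\big(\E_\mu e^{2u}\big)^{1/2}.
\end{equation}
The choice $u=0$ gives the lower bound on $F_M$.

For the upper bound let $\tau=\beta\eps^2/4=T\kappa^2/4$ and $\chi_X(Y)=G_\tau(Y-X)^{1/2}$. A Fourier transform shows that $\int|\chi_X\rangle\langle\chi_X|\,dX=c_\eps e^{-\beta|\hat P|^2/2}$. Consider the completely positive, trace preserving map
\[
 \mathcal Q\varrho=\int|\chi_X\rangle\langle\chi_X|\otimes\varrho(X)\,dX .
\]
Let $\varrho(X)$ be $e^{-\beta\lambda_0(X)}|\Psi_\BO(X)\rangle\langle\Psi_\BO(X)|$, normalized, and let $\Gamma'=\mathcal Q\varrho$. For $s>0$ we have $\mathcal Q(e^{-s\V})\le c_\eps e^{-\beta|\hat P|^2/2}$. Operator monotonicity of the logarithm and monotonicity of the relative entropy \cite{OP} give
\[
 \Tr\Gamma'\big(\log\Gamma'+\tfrac\beta2|\hat P|^2\big)-\log c_\eps
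 \le\Tr\Gamma'\big(\log\Gamma'-\log\mathcal Q(e^{-s\V})\big)
 \le\int\tr\varrho\,(\log\varrho+s\V)\,dX .
\]
Let $s\to0$ and use $\Gamma'$ in the Gibbs variational principle. With \eqref{heat} and (A3),
\[
 F_M\le F_0+\int\tr\varrho\,(V*G_\tau-V)\,dX\le F_0+CT\kappa^2d .
\]

Now let $\Gamma$ be the Gibbs state of $H$ and $u=sd|g-\bar g|$. The Peierls--Bogoliubov inequality and \eqref{GT} give
\[
 sd\,\E\big|\langle\Phi,g\Phi\rangle-\bar g\big|\le\Tr\Gamma u\le\log\Tr e^{-\beta H+u}+\beta F_M
 \le\tfrac12\log\E_\mu e^{2u}+(\eta+C\kappa^2)\,d .
\]
By Birkhoff's theorem the time average exists and is a conditional expectation of $g(\bar X_0)$. Its mean distance from $\bar g$ is therefore at most $\E_\mu|g-\bar g|\le(2sd)^{-1}\log\E_\mu e^{2u}$. Add the two bounds.
\end{proof}

\section{Examples}\label{sec:examples}

To check (A3) we use the convexity of $\log I(s)$, where $I(s)=\int e^{-s\lambda_0}dX$. For $T\le1$ it gives
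\begin{equation}\label{I}
 \E_\mu\lambda_0=-(\log I)'(\beta)\le2\log\frac{I(1/2)}{I(1)} .
\end{equation}

\subsection{Example 1: the Holstein model}\label{sec:holstein}
Let $x\in\{0,1\}^d$ be the occupation numbers. Take for $H_0$ the hopping term minus its lowest eigenvalue, and
\[
 V=\tfrac12|X|^2+\alpha\,x\cdot X+(1+\alpha^2)d\ \ge\ \tfrac14|X|^2+d .
\]
Then (A1) and (A2) are immediate. We have $I(1/2)\le C^d$, and $I(1)\ge e^{-Cd}$ because $\lambda_0\le Cd$ on the unit cube. So (A3) holds too, and $K$ depends only on $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:holstein}]
Let $E_i(X)$ be the eigenvalues of $\mathsf h(X)=\mathsf t+\alpha\operatorname{diag}X$. Then
\[
 \lambda_0=\tfrac12|X|^2+\sum_i\min(E_i,0)+\text{const},\qquad \zeta=\prod_i\big(1+e^{-\beta|E_i|/2}\big).
\]

{\it Step 1: the density of states.} Too many levels near zero would make a uniform displacement of the nuclei favorable. This is a stability argument in the spirit of \cite{ES}. For $a>0$ put $N_a(X)=\sum_i(a-|E_i(X)|)_+$. The displacement $h=(a/\alpha)(1,\dots,1)$ raises every $E_i$ by $a$, so
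\[
 \lambda_0(X+h)+\lambda_0(X-h)-2\lambda_0(X)=\frac{a^2d}{\alpha^2}-N_a(X).
\]
By the Cauchy--Schwarz inequality, $\int e^{-\beta\lambda_0(X+h)/2}e^{-\beta\lambda_0(X-h)/2}dX\le I(\beta)$. That is,
\begin{equation}\label{dos}
 \log\E_\mu e^{\beta N_a/2}\le\frac{\beta a^2d}{2\alpha^2}.
\end{equation}
The function $k(a)=2\log(1+e^{-\beta a/2})$ is convex, with $k'(0)=-\beta/2$. So $2Tk''(a)\,da$ is a probability measure on $(0,\infty)$, and
\[
 \log\zeta^2=\sum_ik(|E_i|)=\int_0^\infty\frac\beta2N_a\cdot2Tk''(a)\,da .
\]
H\"older's inequality and \eqref{dos} now give
\[
 \eta\le\frac1{\alpha^2}\int_0^\infty a^2k''(a)\,da=\frac2{\alpha^2}\int_0^\infty k(a)\,da=\frac{2\pi^2T}{3\alpha^2}.
\]
This is \eqref{sommerfeld}, and its proof did not use the standing assumption $\eta\le1$. That assumption holds when $T\le\alpha^2/7$.

{\it Step 2: the force at the observed position.} We use the notation of the proof of Theorem~\ref{thm:newton} and put $\rho=T+\eps^{1/4}$. By \eqref{sommerfeld}, $R\le C(T+\eps^{1/7})$ and $\delta\le C\rho$. In view of \eqref{newtonX}, \eqref{drift} and Step 3 of that proof, it suffices to show
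\begin{equation}\label{pointforce}
 \E\|f_k^s+\nabla\lambda_0(X_k)\|\le C\rho\,(1+|\log\rho|).
\end{equation}

Almost surely $\mathsf h(X_k)$ is invertible, since $X_k$ has a density. Let $(E_i,u_i)$ be its eigenpairs and $\Pi$ its negative spectral projection. Let $0\le\gamma\le1$ be the one-particle density matrix of the electronic state that defines $f_k^s$, and put $Q=\gamma-\Pi$. Then
\[
 |f_k^s+\nabla\lambda_0(X_k)|_1\le|X_k^s-X_k|_1+\alpha\sum_j|Q_{jj}|,\qquad
 \sum_j|Q_{jj}|\le\tr|Q|\le\sum_i|Qu_i| .
\]
The excitation energy of this state at $X_k$ is $\EX'=\tr\mathsf h(X_k)Q$. As a function of the position, the excitation energy of a fixed state has partial derivatives bounded by $\alpha$. Hence \eqref{second} and \eqref{small} give $\E\,\EX'\le C(\delta^2+\sqrt\eps)d\le C\rho^2d$. From $\gamma^2\le\gamma$ and $(1-\gamma)^2\le1-\gamma$ we get $\EX'\ge\sum_i|E_i||Qu_i|^2$, an inequality familiar from \cite{BBHS}. Since $|Qu_i|\le1$ and $|Qu_i|\le|E_i||Qu_i|^2/\rho+\rho/|E_i|$,
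\[
 \sum_i|Qu_i|\le\frac{\EX'}\rho+\sum_i\min\Big(1,\frac\rho{|E_i|}\Big)
 =\frac{\EX'}\rho+\rho\int_\rho^\infty\#\{i:|E_i|\le a\}\,\frac{da}{a^2}.
\]
The count is at most $d$, and at most $N_{2a}(X_k)/a$. By \eqref{entineq}, \eqref{dos} and \eqref{rmean}, $\E N_{2a}(X_k)\le C(a^2+\delta^2)d$. So the expected count is at most $C\min(a,1)d$ for $a\ge\rho$, and \eqref{pointforce} follows.
\end{proof}

\subsection{Example 2: Coulomb matter}
Here constants depend on $Z,\ell_n,\ell_e$, the mollifier and the density, but not on $N$. Let $\gamma$ be the Gaussian probability density on $\R^3$ with $\gamma*\gamma*|y|^{-1}=v_{\ell_e}$. Define the smeared charge and its field by
\[
 \sigma=\sum_kZ_k\gamma(\cdot-X^k)-\sum_i\gamma(\cdot-x_i),\qquad \mathbf E=\nabla_y\big(|y|^{-1}*\sigma\big).
\]
Up to constant self-energies, $\frac1{8\pi}\int|\mathbf E|^2$ is the interaction energy of all the charges with the pair potential $v_{\ell_e}$. The function $u=v_{\ell_n}-v_{\ell_e}$ is smooth and positive, and it decays like a Gaussian together with its derivatives. Up to a constant, \eqref{coulomb} equals $H_0+V$ with
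\[
 V=\frac1{8\pi}\int|\mathbf E|^2dy+\frac12\sum_{k,l}Z_kZ_l\,u(X^k-X^l)+\sum_kw(X^k)+3N .
\]
The operator $H_0\ge0$ consists of the kinetic and wall energies of the electrons and their remaining repulsion $|y|^{-1}-v_{\ell_e}(y)\ge0$.

Let $n_B$ be the number of ions in the unit lattice cube $B$, and put $\varrho(y)=\sum_ke^{-|y-X^k|}$. Since $u\ge c$ for $|y|\le\sqrt3$, Young's inequality gives
\begin{equation}\label{super}
 \int\varrho^2dy+\sum_k\varrho(X^k)\le C\sum_Bn_B^2\le CV .
\end{equation}
The contributions of $u$ to (A1) and (A2) are bounded by \eqref{super}. Those of $w$ are bounded because its derivatives are. It remains to treat the field energy.

For $m=1,2,3$ we have $(h\cdot\nabla_X)^m\sigma=\operatorname{div}_yJ$ with $|J|\le C|h|_\infty^m\varrho$. The map $J\mapsto\nabla_y(|y|^{-1}*\operatorname{div}J)$ is bounded on $L^2(\R^3)$. So $(h\cdot\nabla_X)^m\mathbf E$ has $L^2$ norm at most $C|h|_\infty^m\sqrt V$, and Leibniz' rule gives (A1).

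As a function of $X^k$ alone, the field energy is a constant plus $Z_k\int\gamma(y-X^k)\phi(y)\,dy$, where $\phi$ is the potential of the other charges. Since $|\nabla\phi|\le|\mathbf E|+C$, its contribution to $m_j$, for a coordinate of ion $k$, is at most $C+C\int e^{-|y-X^k|}|\mathbf E|\,dy$. The sum over $k$ is at most $CN+C\int\varrho|\mathbf E|\le CV$. This proves (A2).

The integrability in (A3) follows by dropping all interactions from $H_0+V$. Since $\lambda_0\ge\sum_kw(X^k)$, we have $I(1/2)\le(CN)^N$. To bound $I(1)$, choose $N$ points in the cube at mutual distance at least $4r$, with $r>0$ fixed. Place the ions at these points in any order. Around ion $k$ put $Z_k$ electrons in fixed smooth, radial, orthonormal orbitals supported in the ball of radius $r$. In the resulting Slater determinant the exchange energy is nonpositive. By Newton's theorem, the remaining interaction of two atoms at distance $\ell$ is at most $Ce^{-\ell}$. Thus $\lambda_0\le CN$ at these $N!$ configurations, and by (A1) also on the disjoint boxes of half-width $r$ around them. Hence $I(1)\ge N!\,e^{-CN}$, and \eqref{I} gives $\E_\mu\lambda_0\le CN$.

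Theorems~\ref{thm:energy}--\ref{thm:path} and~\ref{thm:eigen} therefore hold for \eqref{coulomb} at every density, with constants independent of $N$.

\subsection{Example 3: the term with $\eta$ is necessary}\label{sec:sharp}
Let $m\le d/2$, $x\in\{\pm1\}^m$, $H_0=0$ and
\[
 V=d+\tfrac12\sum_{j\le m}(X_j-\sqrt T\,x_j)^2+\tfrac12\sum_{j>m}X_j^2 .
\]
Then (A1)--(A3) hold with a universal $K$, and $\eta\le(2\log2)\,m/d\le1$. The value $x_j=\operatorname{sgn}X_{*,j}$ is conserved, and the nuclei oscillate harmonically. At $t=\pi/2$, after averaging over $P_*$, the position $Y_j$ for $j\le m$ is Gaussian with mean $\sqrt T\,x_j$ and variance $T+\eps/2$. Since
\[
 V(x,Y)-\lambda_0(Y)=2\sqrt T\sum_{j\le m}(-x_jY_j)_+ ,
\]
the excitation energy at that time is at least $cTm\ge c'T\eta d$, however large $M$ is. The term $T\eta$ in Theorem~\ref{thm:energy} is thus optimal up to a constant factor. Moreover, whenever $x_jY_j<0$ the true force on coordinate $j$ differs from $-\partial_j\lambda_0$ by $2\sqrt T$. So when $m$ is comparable to $d$, the Born--Oppenheimer force is wrong at leading order.

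\begin{remark}
The surfaces in this example cross, and that is what makes the approximation fail. The theorems show that crossings of any type and number do little harm on average, as long as the states involved carry little entropy per nucleus.
\end{remark}

\section{The evolution of the Husimi distribution}\label{sec:husimi}

We prove Lemma~\ref{lem:husimi}. Write $G=G_{\eps/2}$ and, for a coordinate $j$ and $0\le a\le1/\eps$,
\[
 Y_\pm=Y\pm\tfrac12\eps ae_j,\qquad \Psi_\pm=\Psi_t(x,Y_\pm).
\]
Inserting the definition of $\phi_z$ and integrating over $P$ gives, for bounded $u(x,X)$,
\begin{equation}\label{char}
 \E_t\big[e^{iaP_j}\langle\psi,u(\cdot,X)\psi\rangle\big]=e^{-\eps a^2/4}\iint\overline{\Psi_-}\,\Psi_+\,(u*G)(x,Y)\,dx\,dY .
\end{equation}
By dominated convergence this extends to $|u|\le CV$.

For $a=0$ the formula says that $\E_tu(X)=\langle\Psi_t,(u*G)\Psi_t\rangle$. Its derivative at $a=0$ says that $\E_t[P_ju(X)]=\operatorname{Re}\langle\hat P_j\Psi_t,(u*G)\Psi_t\rangle$. So for bounded Lipschitz $u$, \eqref{H1} is the continuity equation for \eqref{schr}, tested against $u*G$. For general Lipschitz $u$ it follows by truncation.

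The translation $e^{ia\hat P_j}$ commutes with $\frac12|\hat P|^2+H_0$, and by (A1) it is bounded on the form domain of $H$. We may therefore differentiate \eqref{char} with $u=1$:
\[
 \frac d{dt}\E_te^{iaP_j}=-ia\,e^{-\eps a^2/4}\iint\overline{\Psi_-}\,\Psi_+\,B_j\,dx\,dY,\qquad
 B_j=\frac{V(x,Y_+)-V(x,Y_-)}{\eps a}.
\]
Compare this with \eqref{char} for $u=-\partial_jV$. For either sign, the mean value theorem gives
\[
 \big|B_j-(\partial_jV*G)(x,Y)\big|\le\big(\eps a\,m_j+\eps a\,m_j*G+|\partial_jV-\partial_jV*G|\big)(x,Y_\pm).
\]
Use $2|\Psi_-\Psi_+|\le|\Psi_-|^2+|\Psi_+|^2$, change variables to $Y_\pm$, and sum over $j$. By (A2) and \eqref{heat},
\begin{equation}\label{fourier}
 \sum_j\Big|\frac d{dt}\E_te^{iaP_j}-ia\,\E_t\big[e^{iaP_j}f_j\big]\Big|\le C\eps\,a(1+a)\langle H\rangle .
\end{equation}
To obtain \eqref{H2}, integrate in time, divide by $a$ and let $a\to0$. To obtain \eqref{H3}, multiply the $j$th term by $e^{-iay_{t,j}}$, take the real part and integrate against $a^{-2}da$ over $[\eps,A]$. The resulting error is at most
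\[
 C\eps\Big(A+\log\frac A\eps\Big)\langle H\rangle\le C\sqrt\eps\,\langle H\rangle ,
\]
which completes the proof. \qed

\end{document}
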